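\documentclass{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sT}{\mathsf{T}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\OBS}{\mathsf{OBS}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\title{A Short Proof That Bayesian Opinion Exchange Is PSPACE-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
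  We consider rational agents on a network who hold private evidence about a
  binary state and, round after round, tell their neighbors which state they
  find more probable. Hązła, Jadbabaie, Mossel and Rahimian proved that it is
  $\PSPACE$-hard to decide whether an agent's posterior is exponentially close
  to zero or exponentially close to one.

  We give a short, self-contained proof of their theorem. Each quantifier
  block is handled by one agent, who watches the preceding agents directly and
  decides whether their actions can be explained without a rare signal. The
  proof uses fewer rounds and fewer agents than the original one. A small
  change makes all informative signals identically distributed.
\end{abstract}

\section{Introduction}

\paragraph{Background}
How rational agents learn from each other's opinions is a classical question in
economics, going back to Aumann \cite{Aum76} and to Geanakoplos and
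Polemarchakis \cite{GP82}. In the network version \cite{GK03}, an agent sees
only the actions of its neighbors. To interpret them it has to reason about what
the neighbors saw, how they interpreted it, and so on.

Hązła, Jadbabaie, Mossel and Rahimian showed that this reasoning is $\NP$-hard
\cite{HJMR21}, and then that it is $\PSPACE$-hard, even approximately
\cite{HJMR19}. Their $\PSPACE$ reduction is assembled from threshold, counting
and not-equal gadgets, with a modified not-equal gadget for each quantifier
alternation. Its analysis builds on a separate $\NP$-hardness proof and
maintains a four-case invariant, with constants that depend on the parity of the
level. The purpose of this paper is to obtain the same theorem more simply.

\paragraph{Our model and results}
We work in the \emph{binary action model} of \cite{HJMR19}. The agents receive
conditionally independent bits that are correlated with a hidden state
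$\theta \in \{\sT,\sF\}$, and in each round every agent announces its best guess
of $\theta$. Given a quantified Boolean formula with $N$ variables and $K$
quantifier blocks, we build a network and a history for one of its agents. The
agent's posterior probability of $\sT$ is $1-\exp(-\Theta(N))$ if the formula is
true and $\exp(-\Theta(N))$ if it is false.

All parameters of the main theorem of \cite{HJMR19} are met or improved. For
instance, $K+1$ rounds suffice in place of $2K$. With one more round, a single
signal distribution suffices, where \cite{HJMR19} allows fifty.

\paragraph{Proof idea}
Suppose that an agent announces $\sT$ whenever some test succeeds, and also
whenever it hears a rare \emph{alarm} that strongly indicates $\sT$. A second
agent sees this announcement, but sees neither the alarm nor one block of inputs
to the test. If some value of that block passes the test, the announcement has
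an ordinary explanation. If no value does, the alarm must have gone off, and the
second agent has strong evidence for $\sT$. So the second agent applies the
operator $\lnot\exists$ to the test. We give it an alarm of its own and repeat.

\paragraph{Related literature}
The closest work is \cite{HJMR19}, which contains the only earlier proof known
to us. We keep several of its ideas: an agent for each literal, a shared signal
that can stand in for every clause, an observer for each block who sees the
outer blocks, signals of known value that shift thresholds, and paths of dummy
agents that control timing. What changes is the alternation step. In
\cite{HJMR19} the action of an observer is concealed from the next observer, and
reaches it only through a gadget that reweights the signal configurations. Here
the action is seen directly, and the gadget is not needed.

The effect we rely on, where one possible cause of an observation lowers the
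belief in another, is known as \emph{explaining away} \cite{Pea88}. The
auxiliary networks of Section~\ref{sec:oneshot}, in which each agent acts once,
are a variant of sequential learning on a network \cite{ADLO11}. The only
outside result we use is the $\PSPACE$-completeness of deciding the truth of a
quantified 3-CNF formula \cite{SM73}.

\paragraph{Organization of the paper}
Section~\ref{sec:model} has the definitions and statements.
Section~\ref{sec:oneshot} shows that we may let each agent act once, with a
prior of our choice. The main theorem is proved in Section~\ref{sec:pspace}, and
its version with identical signals in Section~\ref{sec:bounded}.
Section~\ref{sec:conclusion} mentions two open problems.

\section{The model and our results}
\label{sec:model}

\subsection{Binary action model}

A network is a directed graph of \emph{agents}, together with two numbers
$p_\sT(v), p_\sF(v) \in (0,1)$ for each agent $v$. An edge from $v$ to $w$ means
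that $v$ \emph{observes} $w$. The state $\theta$ is uniform on $\{\sT,\sF\}$.
Given $\theta$, the private signals $S(v) \in \{0,1\}$ are independent, and
$S(v)=1$ with probability $p_\theta(v)$. Either $p_\sT(v) > p_\sF(v)$ and the
signal is \emph{informative}, or $p_\sT(v) = p_\sF(v) = 1/2$ and we say that $v$
has no signal. All of this is common knowledge.

For $t=0,1,2,\ldots$, the \emph{history} $H(v,t)$ lists the actions taken before
time $t$ by the agents that $v$ observes. The \emph{belief} of $v$ is
\[
  \mu(v,t) := \Pr[\theta=\sT \mid S(v), H(v,t)] \; .
\]
Its \emph{action} at time $t$ is $\sT$ if $\mu(v,t)>1/2$, and $\sF$ otherwise.
The computational problem is to find the belief or the action from the network,
$v$, $t$, $S(v)$ and $H(v,t)$.

For an event $\cE$ of positive probability that is determined by the signals,
we define its \emph{log-likelihood ratio}
\[
  \ell(\cE) := \log_2
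  \frac{\Pr[\cE \mid \theta=\sT]}{\Pr[\cE \mid \theta=\sF]} \; .
\]
An agent who learns exactly $\cE$ has posterior odds $2^{\ell(\cE)}$, and $\ell$
is additive over events that are independent given $\theta$. We call a signal
\emph{standard} if $p_\sT=2/3$ and $p_\sF=1/3$. Its values $1$ and $0$ have
log-likelihood ratios $+1$ and $-1$.

\subsection{Our results}

Throughout, the input is a formula
\[
  \Phi = Q_K x_K \cdots \forall x_2 \, \exists x_1 : \phi(x_K,\ldots,x_1) \; .
\]
The quantifiers alternate, $x_1,\ldots,x_K$ are nonempty blocks with $N$
variables in total, and $\phi$ is a 3-CNF formula with $M$ clauses.

\begin{theorem}
  \label{thm:pspace}
  Given $\Phi$ and a time $t \ge K+1$ in unary, one can construct in polynomial
  time a network, an agent $u$ with no signal, and a history $H(u,t)$ of
  positive probability such that:
  \begin{itemize}
  \item The network has $O(t(KN+M))$ agents.
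  \item All signal probabilities are rational and lie in
    $[3^{-8N},\, 1-3^{-8N}]$.
  \item If $\Phi$ is true, then $2^{-3N-1} \le 1-\mu(u,t) \le 2^{-N}$.
  \item If $\Phi$ is false, then $2^{-3N-1} \le \mu(u,t) \le 2^{-N}$.
  \end{itemize}
\end{theorem}

Take $t=2K$. Since $K \le N$, there are $O(N(N^2+M))$ agents, which is within
the bound $O(N^2(N+M))$ of \cite{HJMR19}. Hence Theorem~\ref{thm:pspace}
contains the main theorem of that paper.

\begin{corollary}
  It is $\PSPACE$-hard to compute an agent's action, and even to distinguish
  beliefs of at least $1-2^{-N}$ from beliefs of at most $2^{-N}$.
\end{corollary}

\begin{theorem}
  \label{thm:bounded}
  For $t \ge K+2$, Theorem~\ref{thm:pspace} holds with all informative signals
  standard.
\end{theorem}

\subsection{Main proof ideas}

Identify true with $1$ and false with $0$, and write $x_{>i}$ for
$(x_K,\ldots,x_{i+1})$. Define
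\begin{equation}
  \label{eq:psi}
  \psi_0 := \phi \; , \qquad
  \psi_i(x_{>i}) := \lnot \exists x_i : \psi_{i-1}(x_{>i}, x_i)
  \quad (1 \le i \le K) \; .
\end{equation}
By De Morgan's laws, $\psi_K$ is the truth value of $\Phi$ for even $K$, and of
$\lnot\Phi$ for odd $K$. This lets us treat all levels in the same way.

Level $i<K$ will announce $\psi_i \lor z_i$, where $z_i$ is its alarm, and the
history will say that all these levels announced $1$. The probability of such a
history is a power of a small number $\eps$, up to a factor $2^{N}$. Averaging
over a hidden block picks out the smallest exponent, which implements
$\exists$. The number $\eps$ is much smaller in state $\sF$ than in state $\sT$.
A small exponent therefore means less evidence for $\sT$, which implements
$\lnot$.

\section{One-shot networks}
\label{sec:oneshot}

A \emph{one-shot network} is a directed acyclic graph with two kinds of agents,
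each of which outputs one bit. A \emph{source} observes nobody and outputs its
informative private signal. A \emph{decider} $v$ has no signal, has an integer
\emph{bias} $\beta(v)$, and sees the list $Y(v)$ of outputs of the agents it
observes (at least one). When $Y(v)=y$, its \emph{score} is
\[
  \beta(v) + \ell(Y(v)=y) \; ,
\]
and it outputs $1$ exactly when the score is positive. In other words, $v$ is a
Bayesian agent with prior odds $2^{\beta(v)}$. The \emph{depth} of an agent is
the length of the longest path that starts at it.

\begin{lemma}
  \label{lem:oneshot}
  Consider a one-shot network with $n$ agents, all of depth at most $t$. List
  its deciders as $v_1,\ldots,v_m=u$, so that none observes a later one. Let
  $B := \sum_{k=1}^m |\beta(v_k)-\beta(v_{k-1})|$, where $\beta(v_0):=0$. Let
  $y$ be a possible value of $Y(u)$, and let $L$ be the resulting score.

  Then one can construct, in time polynomial in $t$, $B$ and the size of the
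  network, a binary action network and a history $H(u,t)$ of positive
  probability such that
  \[
    \frac{\mu(u,t)}{1-\mu(u,t)} = 2^L \; .
  \]
  The new network has at most $t(n+B)$ agents, and $u$ has no signal. Its
  informative signals are those of the sources and $B$ further standard ones.
\end{lemma}

\begin{proof}
  \emph{Biases.}
  For each $k$, add a group of $|\beta(v_k)-\beta(v_{k-1})|$ standard sources,
  observed by $v_k,\ldots,v_m$. Prescribe the value $1$ for them if
  $\beta(v_k)>\beta(v_{k-1})$, and $0$ otherwise. Let $\cD_k$ be the event that
  the first $k$ groups take their prescribed values, so that
  $\ell(\cD_k)=\beta(v_k)$. Now set all biases to zero.

  We claim that on $\cD_k$ the score of $v_k$ has not changed. Indeed,
  $\cD_k \subseteq \cD_j$ for $j<k$. So by induction, on $\cD_k$ the old
  neighbors of $v_k$ output the same functions of the old signals as before.
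  Given $\theta$, those signals are independent of $\cD_k$. Hence seeing
  $\cD_k$ adds exactly $\beta(v_k)$ to the log-likelihood ratio of what $v_k$
  sees, which makes up for the lost bias.

  \emph{Timing.}
  Put $u$ in layer $t$, and every other agent in the layer given by its depth.
  For an agent $w$ in layer $j$, add one \emph{relay} of $w$ in each layer
  strictly between $j$ and $t$. Relays have no signal. The first one observes
  only $w$, and each further one observes only its predecessor. Redirect every
  old edge from $v$ to $w$ so that it ends in the layer just below $v$, at $w$
  or at a relay of $w$. This gives at most $t(n+B)$ agents, and every edge goes
  down by one layer.

  Run the binary action model on this graph, reading $\sT$ as $1$ and $\sF$ as
  $0$. We show by induction on $\tau$ that at time $\tau$ all agents above layer
  $\tau$ play $\sF$, and all agents in layer $\tau$ play their one-shot outputs.
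  For a relay of $w$, this means the output of $w$.

  An agent above layer $\tau$ has no signal, and has seen only actions that
  equal $\sF$ whatever the signals are. Its belief is $1/2$, so it plays $\sF$.
  An agent in layer $\tau$ knows exactly its own signal if $\tau=0$, and exactly
  the one-shot outputs of its neighbors if $\tau>0$. Thus a source plays its
  signal, and for a decider the posterior log-odds equal its score. A relay of
  $w$ knows only the output of $w$, so its belief is an average of the beliefs
  of $w$ that lead to this output. These are either all above $1/2$ or all at
  most $1/2$. Therefore the relay repeats the output, which completes the
  induction.

  Finally, let $H(u,t)$ show only $\sF$ before time $t-1$, and show $y$ and the
  prescribed values at time $t-1$.
\end{proof}

\begin{remark}
  As in \cite{HJMR19}, the edges can be made undirected. The additional
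  neighbors of an agent in layer $j$ lie in layer $j+1$ and play $\sF$ up to
  time $j$, so the induction on $\tau$ is unaffected.
\end{remark}

\section{\texorpdfstring{$\PSPACE$}{PSPACE}-hardness:
  Proof of Theorem~\ref{thm:pspace}}
\label{sec:pspace}

\paragraph{The reduction}
We describe a one-shot network. Set
\[
  \eps_\sT := (2/3)^{4N} \; , \qquad \eps_\sF := (1/3)^{4N} \; .
\]
There is a standard source for each of the $2N$ literals. The other sources are
the \emph{alarms} $z_0,\ldots,z_{K-1}$, whose names we also use for their
outputs. For $\sigma \in \{\sT,\sF\}$,
\[
  \Pr[z_0=1 \mid \theta=\sigma] = \eps_\sigma \; , \qquad
  \Pr[z_i=1 \mid \theta=\sigma] = \eps_\sigma^2 \quad (i \ge 1) \; .
\]
All these probabilities are below $1/2$, and $\eps_\sT/\eps_\sF=2^{4N}$. Hence,
for every alarm,
\begin{equation}
  \label{eq:alarm}
  \ell(z_i=1) \ge 4N \; , \qquad -1 < \ell(z_i=0) < 0 \; .
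\end{equation}
The deciders are as follows.
\begin{itemize}
\item Each variable has two \emph{guards}, with biases $+1$ and $-1$. Both
  observe the two literals of the variable.
\item Each clause has a \emph{clause agent}. It observes $z_0$ and the $k \le 3$
  distinct literals of the clause, and has bias $k-1$.
\item For $1 \le i \le K$ there is an \emph{observer} $\OBS_i$ with bias
  $-(4i-2)N$. It observes all guards and clause agents, the observers
  $\OBS_1,\ldots,\OBS_{i-1}$, the literals of the blocks $x_{>i}$ and, if $i<K$,
  the alarm $z_i$.
\end{itemize}

\paragraph{Analysis: Preliminaries}
The two literals of a variable contribute $-2$, $0$ or $2$ to the score of a
guard. So the first guard outputs their OR and the second their AND. Let $\cC$
be the event that all first guards output $1$ and all second guards output $0$.
It says that exactly one literal of each variable has signal $1$, so that the
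signals encode an assignment $x$.

Each assignment arises with probability $(2/9)^N$ in either state. Write
$\Pr_\sigma$ for probability conditioned on $\cC$ and $\theta=\sigma$. Under
$\Pr_\sigma$, the assignment $x$ is uniform and independent of the alarms.

For $0 \le i<K$, let $\cE_i$ be the event that all clause agents and
$\OBS_1,\ldots,\OBS_i$ output $1$. For $1 \le i \le K$ and an assignment $y$ to
$x_{>i}$, let
\[
  \cR_i(y) := \cC \cap \cE_{i-1} \cap \{x_{>i}=y\} \; .
\]
This event specifies exactly the outputs that $\OBS_i$ sees, apart from $z_i$.
We write $a \approx_i b$ if $2^{-(|x_1|+\cdots+|x_i|)}\, b \le a \le b$. Recall
the functions $\psi_i$ from \eqref{eq:psi}.

\begin{claim}
  \label{cl:main}
  Let $y$ be an assignment to $x_{>i}$.
  \begin{enumerate}
  \item[(a)] For $0 \le i<K$ and both states $\sigma$, we have
    $\Pr_\sigma[\cE_i \mid x_{>i}=y] \approx_i \eps_\sigma^{\,i+1-\psi_i(y)}$.
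  \item[(b)] For $1 \le i \le K$, the event $\cR_i(y)$ has positive probability.
    The number $\beta(\OBS_i)+\ell(\cR_i(y))$ lies in $[N,3N]$ if
    $\psi_i(y)=1$, and in $[-3N,-N]$ if $\psi_i(y)=0$.
  \end{enumerate}
\end{claim}

\paragraph{Base case}
If $j$ literals of a clause have signal $1$, the score of the clause agent is
$2j-1$ plus the contribution of $z_0$. By \eqref{eq:alarm}, it is positive if
$j \ge 1$ or $z_0=1$, and negative otherwise. So on $\cC$, the event $\cE_0$
says that $\phi(x)=1$ or $z_0=1$. Given $x=y$, this has probability
$\eps_\sigma^{1-\phi(y)}$, which is (a) for $i=0$.

\paragraph{Induction step}
Let $1 \le i \le K$, and assume (a) for $i-1$. The probability
$\Pr_\sigma[\cE_{i-1} \mid x_{>i}=y]$ is the average, over the $2^{|x_i|}$
values $a$ of the block $x_i$, of
\[
  \Pr\nolimits_\sigma[\cE_{i-1} \mid x_{>i}=y,\ x_i=a]
  \approx_{i-1} \eps_\sigma^{\,i-\psi_{i-1}(y,a)} \; .
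\]
An average of $2^{|x_i|}$ nonnegative numbers lies between $2^{-|x_i|}$ times
their maximum and their maximum. Since $\max_a \psi_{i-1}(y,a)=1-\psi_i(y)$, we
get
\begin{equation}
  \label{eq:average}
  \Pr\nolimits_\sigma[\cE_{i-1} \mid x_{>i}=y]
  \approx_i \eps_\sigma^{\,i-1+\psi_i(y)} \; .
\end{equation}
In particular, $\cR_i(y)$ has positive probability. The event
$\cC \cap \{x_{>i}=y\}$ is equally likely in both states. Dividing
\eqref{eq:average} for $\sigma=\sT$ by \eqref{eq:average} for $\sigma=\sF$
therefore shows that $\ell(\cR_i(y))$ is within $N$ of $4N(i-1+\psi_i(y))$.
After adding the bias $-(4i-2)N$, the result is within $N$ of
$(4\psi_i(y)-2)N$. This proves (b).

Now let $i<K$. Only $\OBS_i$ observes $z_i$, so $z_i$ is independent of
$\cR_i(y)$ given $\theta$. On $\cR_i(y)$, the score of $\OBS_i$ is thus the
number in (b) plus the contribution of $z_i$. By \eqref{eq:alarm}, the score is
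positive if $\psi_i(y)=1$ or $z_i=1$, and negative otherwise. Consequently,
\[
  \Pr\nolimits_\sigma[\cE_i \mid x_{>i}=y]
  = \Pr\nolimits_\sigma[\cE_{i-1} \mid x_{>i}=y]
    \cdot \eps_\sigma^{\,2(1-\psi_i(y))}
  \approx_i \eps_\sigma^{\,i+1-\psi_i(y)} \; .
\]
This proves (a) for $i$, and with it Claim~\ref{cl:main}.

\paragraph{Finishing the proof}
Let $u := \OBS_K$, and give it the observation $\cC \cap \cE_{K-1}$. By part
(b), its score $L$ lies in $[N,3N]$ if $\psi_K=1$ and in $[-3N,-N]$ if
$\psi_K=0$. For even $K$, we conclude that $L>0$ exactly when $\Phi$ is true.

For odd $K$ we use the mirror image of the network: exchange $\sT$ with $\sF$,
exchange $0$ with $1$, and negate all biases. This is a renaming that negates
every score, except that it also reverses the rule for a score of zero. That
rule was never used above. So again $N \le |L| \le 3N$, and $L>0$ exactly when
$\Phi$ is true.

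The network has $n=O(N+M)$ agents, of depth at most $K+1$. Listing the deciders
in the order in which they were introduced gives $B=O(KN+M)$.
Lemma~\ref{lem:oneshot} now yields a binary action network with $O(t(KN+M))$
agents and a history for which $\mu(u,t)=1/(1+2^{-L})$. Its signal probabilities
are rational and lie in $[3^{-8N},1-3^{-8N}]$. The belief is at distance
$1/(1+2^{|L|}) \in [2^{-3N-1},2^{-N}]$ from $1$ if $\Phi$ is true, and at the
same distance from $0$ if $\Phi$ is false. \qed

\section{Bounded signals: Proof of Theorem~\ref{thm:bounded}}
\label{sec:bounded}

The alarms are the only signals that are not standard. Replace each alarm by a
decider with bias $1-r$ that observes $r$ new standard sources, where $r=4N$ for
$z_0$ and $r=8N$ for the others. Its score is $1$ if all $r$ signals equal $1$,
and at most $-1$ otherwise. So it outputs $1$ with probability $(2/3)^r$ in
state $\sT$ and $(1/3)^r$ in state $\sF$.

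The joint distribution of $\theta$, the literals and the alarms is therefore
unchanged, and the analysis of Section~\ref{sec:pspace} applies as it stands.
The mirror image of a standard signal is standard. The depth is now at most
$K+2$ and, with the new deciders listed first, both $n$ and $B$ are $O(KN+M)$.
It remains to apply Lemma~\ref{lem:oneshot}. \qed

\section{Conclusion}
\label{sec:conclusion}

Two questions raised in \cite{HJMR19} are not settled by this argument. The
first is $\PSPACE$-hardness when agents announce their exact beliefs. Our
reduction depends on the fact that a one-bit action can hide whether an alarm
went off, and an exact belief would give this away. The second is hardness for
histories that occur with non-negligible probability. Our histories, like those
of \cite{HJMR19}, are exponentially rare.

\end{document}
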